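\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mc}{\mathcal}
\newcommand{\tM}{\widetilde M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-isomorphism of $L_p$-C$^*$-algebras]{The $L_p$-C$^*$-algebras of free quantum groups are pairwise non-isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a unimodular orthogonal or unitary free quantum group with $N\ge3$, or a non-abelian free group of finite rank. We prove that the completions $C^*_p(\G)$, $2\le p\le\infty$, are pairwise non-isomorphic as abstract C$^*$-algebras. In fact $C^*_p(\G)$ is isomorphic to a quotient of $C^*_s(\G)$ if and only if $p\le s$. This answers a question of Brannan and Ruan. We also show that in the unitary case these algebras have a unique trace for $p<\infty$.
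\end{abstract}
\maketitle

\section{Introduction}

A non-amenable discrete group $\Gamma$ can have many C$^*$-completions between the reduced and the full one. Brown and Guentner \cite{BG} obtained a natural scale $C^*_p(\Gamma)$, $2\le p\le\infty$, from the representations whose coefficients lie in $\ell_p(\Gamma)$ on a dense subspace. For free groups, Okayasu \cite{Ok}, and independently Higson and Ozawa, proved that no canonical quotient map within this scale is injective. Samei and Wiersma \cite{SW} extended this to a large class of groups.

Brannan and Ruan \cite{BR} carried the construction over to unimodular discrete quantum groups. Their main theorem concerns the orthogonal free quantum groups $\F O_F$. It says that the algebras $C^*_p(\F O_F)$ are pairwise non-isomorphic \emph{as Hopf C$^*$-algebras}, that they have a unique trace for $p<\infty$, and that for $2<p<\infty$ they differ as abstract C$^*$-algebras from the reduced and the universal one. In \cite[Remark 5.5]{BR} they ask whether two of them can be isomorphic as abstract C$^*$-algebras. To our knowledge this has remained open, also for free groups. The properties found since in the group case, such as the absence of amenable traces and the failure of the local lifting property \cite{RW,PRS}, hold for all $2<p<\infty$ alike.

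The purpose of this paper is to show that the C$^*$-algebra alone determines $p$.

\begin{thm}\label{main}
Let $\G$ and $\G'$ belong to the same one of the following families:
\begin{enumerate}
\item[(a)] the quantum groups $\F O_F$, with $F$ unitary of size $N\ge3$ and $F\bar F=\pm1$;
\item[(b)] the quantum groups $\F U_N$, with $N\ge3$;
\item[(c)] the free groups $\F_r$, with $2\le r<\infty$.
\end{enumerate}
If $2\le s<p\le\infty$, there is no surjective $*$-homomorphism $C^*_s(\G')\to C^*_p(\G)$. In particular, for $s,p\in[2,\infty]$, any C$^*$-algebra isomorphism $C^*_s(\G')\cong C^*_p(\G)$ forces $s=p$.
\end{thm}

The canonical quotient maps show that the condition $s<p$ cannot be weakened. Along the way we prove that $C^*_p(\F U_N)$ has a unique trace for $p<\infty$ (Proposition \ref{trace}), which was left open at the end of \cite{BR}.

The proof compares two estimates for the norm of a tensor $\sum x_{ik}\otimes V_{ik}$, where $x$ is a $d\times d$ matrix over $C^*_s(\G')$ and $V$ is a large random unitary. Tensors of this kind detect amenable traces \cite{PRS}, and we use their rate of growth in $d$. Interpolation gives the upper bound $d^{1-2/s}$. For the lower bound, roughly $d^{1-2/p}$, we need $L_p$-representations of $\G$ adapted to the image of $x$, about whose expansion in $\G$ we know nothing. We obtain them by showing that $L_\infty(O_F^+)$ is an amalgamated free product, and then bending the regular representation along the amalgam.

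Several ingredients are borrowed. The analytic families of representations are modelled on those of Pytlik and Szwarc \cite{PS}. The auxiliary deformation is a variant of that of Ioana, Peterson and Popa \cite{IPP}, and we control it by spectral gap in the manner of Popa \cite{Po}. The upper bound uses the spectral radius argument of Cowling, Haagerup and Howe \cite{CHH}, as do \cite{Ok,BR}.

Section \ref{s:prelim} fixes notation and lists the results we quote. Section \ref{s:bend} develops bending for general amalgamated free products, and Section \ref{s:orth} adapts it to $\F O_F$. Section \ref{s:app} proves Theorem \ref{main}, first in the orthogonal case and then in the other two.

\section{Preliminaries}\label{s:prelim}

Inner products are linear in the first variable, $\tr$ is the normalized matrix trace, and $\iota$ is an identity map.

\subsection{$L_p$-C$^*$-algebras}
Let $\G$ be as in Theorem \ref{main}. Write $\A=\operatorname{Pol}(\hat\G)$, with coproduct $\Delta$ and Haar trace $\tau$, and let $C(\hat\G)\subset M=L_\infty(\hat\G)$ be the reduced completions. Let $u^\gamma$ be the irreducible unitary corepresentations, of dimension $d_\gamma$. The elements $\sqrt{d_\gamma}\,u^\gamma_{ij}$ form an orthonormal basis of $L_2(M)$. Let $\A^{(\ell)}$ be the span of those with $\gamma$ of length $\ell$.

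For a linear map $\varphi:\A\to M_m$ put
\[
\|\varphi\|_p^p=\sum_\gamma d_\gamma\Tr|(\iota\otimes\varphi)(u^\gamma)|^p,\qquad
\|\varphi\|_\infty=\sup_\gamma\|(\iota\otimes\varphi)(u^\gamma)\|.
\]
These norms form a complex interpolation scale, and $\|\cdot\|_2$ is dual to the norm of $L_2(M)$. We write $\varphi^{(\ell)}$ for the part of $\varphi$ in length $\ell$. A $*$-representation of $\A$ is an \emph{$L_p$-representation} if its coefficients on some dense subspace have finite $p$-norm. The completion of $\A$ for these representations is $C^*_p(\G)$. One has $C^*_2(\G)=C(\hat\G)$ \cite{BR}.

For $\F O_F$ the irreducibles are $u^n$, $n\ge0$, with $u^1=u$ and the fusion rules of $SU(2)$ \cite{Ba0}. Their dimensions are $d_n=S_n(N)\ge2^n$, where $S_0=1$, $S_1(x)=x$ and $S_{n+1}=xS_n-S_{n-1}$.

We use the following known results.
\begin{enumerate}
\item[(F1)] Rapid decay \cite{Ha,Ve}: $\|x\|\le C(\ell+1)\|x\|_2$ for $x\in\A^{(\ell)}$. Hence $\|\varphi^{(\ell)}\|_2\le C(\ell+1)\|\varphi\|$ for $\varphi\in M_*$.
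\item[(F2)] $C(\hat\G)$ is exact. See \cite{VV} for $\F O_F$; the other cases follow from \cite{Ba,Dy}.
\item[(F3)] For $\F O_F$, the operator $\xi\mapsto\sum_{i,j}u_{ij}^*\xi u_{ij}$ has norm less than $N$ on $L_2(M)\ominus\C1$ \cite[proof of Theorem 7.2]{VV}.
\item[(F4)] In cases (a) and (c), $\tau$ is the only tracial state on $C^*_p(\G)$ for $p<\infty$ \cite{BR,Ok}.
\item[(F5)] Let $a_1,\dots,a_r$ lie in an exact C$^*$-algebra, and let $Z_i$ be independent $m\times m$ matrices with independent complex Gaussian entries of variance $1/m$. Then
\[
\limsup_{m\to\infty}\E\Big\|\sum a_i\otimes Z_i\Big\|\le\Big\|\sum a_i^*a_i\Big\|^{1/2}+\Big\|\sum a_ia_i^*\Big\|^{1/2}.
\]
The almost sure bound is in \cite{HT}, and the bound in mean follows by uniform integrability.
\end{enumerate}

\subsection{Amalgamated free products}
Let $(\tM,\tau)=P_1*_BP_2$ be a tracial amalgamated free product, and put $L=L_2(\tM)$. We let $\tM$ act on the left and write $R(x)\xi=\xi x$. A \emph{reduced word} is an alternating product of elements of $P_1\cap\ker E_B$ and $P_2\cap\ker E_B$. Let $e$ be the projection onto $L_2(B)$, and let $f_a$ be the projection onto the closed span of the reduced words ending in $P_a$. Then $e+f_1+f_2=1$. With $\bar a=3-a$, the projection $f_{\bar a}$ commutes with $P_a$. If $x\in\tM$ lies in the closed span of the reduced words that begin and end in $P_a$, then
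\begin{equation}\label{cone}
(1-f_a)R(x)(1-f_a)=0.
\end{equation}
Amplifications of operators are denoted by the same letter.

\section{Bending representations of amalgamated free products}\label{s:bend}

\subsection{An analytic family}

\begin{defn}
Let $I$ be a finite set. A \emph{system of type $a$} consists of a normal left $\tM$-module $\mc H$, a unit vector $\Omega\in\mc H$, and a bounded module map $J:L\otimes\C^I\to\mc H$, such that $\mathring G:=J^*J-1$ satisfies
\[
(1-f_a)\mathring G(1-f_a)=0,\qquad\text{and}\qquad f_aJ^*\Omega=J^*\Omega .
\]
\end{defn}

Thus $J$ is isometric on the range of $1-f_a$. Fix a system $(\mc H,\Omega,J)$ of type 1 and a system $(\mc H',\Omega',J')$ of type 2 over the same set $I$. Choose $\kappa\ge1$ with $\|J\|,\|J'\|\le\kappa$. Let $V$ be a unitary on $\C^I\otimes\C^m$, and put
\[
\mc K=(\mc H\oplus\mc H')\otimes\C^m,\qquad K=J\oplus J'V,\qquad
O_z=\begin{pmatrix}\cos z&-\sin z\\ \sin z&\cos z\end{pmatrix}.
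\]
Since $Ke$ is a partial isometry, the operators
\[
W_z=1+K(O_z-1)eK^*\qquad(z\in\C)
\]
form an entire one-parameter group on $\mc K$. They commute with $B$, are unitary for real $z$, and satisfy $\|W_z-1\|\le\exp|z|-1$. For an operator $T$ on $\mc K$ define $[T]\in M_m$ by
\[
\ip{[T]\xi}{\xi'}=\ip{T(\Omega\otimes\xi)}{\Omega'\otimes\xi'}.
\]

\begin{prop}\label{bend}
For $|z|\le1/(4\kappa)$ there is an operator $T_z$ on $\mc K$ with $\|T_z-1\|\le1/2$ such that
\[
T_z^{-1}xT_z=x\quad(x\in P_1),\qquad T_z^{-1}xT_z=W_z^{-1}xW_z\quad(x\in P_2).
\]
Moreover, with $X=f_2\mathring G(1-f_2)V^*\mathring G'Vf_2$, we have for all $x\in\tM$
\begin{equation}\label{series}
\ip{[T_z^{-1}xT_z]\xi}{\xi'}=\sum_{n\ge0}(\sin z)^{2n+1}
\ip{VX^nf_2(xJ^*\Omega\otimes\xi)}{J'^*\Omega'\otimes\xi'},
\end{equation}
and $\|X\|\le\kappa^2$.
\end{prop}

\begin{proof}
Write $\tilde J=J'V$ and
\[
\Sigma'=\begin{pmatrix}\sec z-1&0\\-\tan z&0\end{pmatrix},\qquad
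\Sigma''=\begin{pmatrix}0&-\tan z\\0&\sec z-1\end{pmatrix}.
\]
Then $(1+\Sigma')O_z=1+\Sigma''$. Define
\[
T=1+K\big(\Sigma'f_2+\Sigma''(1-f_2)\big)K^*,\qquad
T'=1+K\big(\Sigma'(1-f_1)+\Sigma''f_1\big)K^*.
\]
The operator $T$ commutes with $P_1$, and $T'$ commutes with $P_2$.

The first component of $(K^*K-1)e$ takes values in the range of $f_1$, and the second in the range of $f_2$. As $\Sigma''$ kills the first component and $\Sigma'$ kills the second, $T'Ke=K(1+\Sigma')e$. Therefore
\[
T'W_z=T'+K(\Sigma''-\Sigma')eK^*=T .
\]
In block form,
\[
T-1=\begin{pmatrix}(\sec z-1)Jf_2J^*&-\tan z\,J(1-f_2)\tilde J^*\\
-\tan z\,\tilde Jf_2J^*&(\sec z-1)\tilde J(1-f_2)\tilde J^*\end{pmatrix}.
\]
Both $Jf_2$ and $\tilde J(1-f_2)$ are partial isometries. Hence $\|T-1\|\le|\sec z-1|+\kappa|\tan z|\le1/2$, and also $\|X\|\le\kappa^2$. The first assertion follows with $T_z=T$.

Since $f_2J^*\Omega=0$, the operator $T$ fixes $\Omega\otimes\xi$. Put $\zeta=x\Omega\otimes\xi$ and solve $T(\zeta_1,\zeta_2)=(\zeta,0)$. Let $\mu_1=f_2J^*\zeta_1$ and $\mu_2=(1-f_2)\tilde J^*\zeta_2$. Applying $f_2J^*$ to the first equation and $(1-f_2)\tilde J^*$ to the second gives
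\[
\mu_1=\cos z\,f_2J^*\zeta+\sin z\,f_2\mathring G\mu_2,\qquad
\mu_2=\sin z\,(1-f_2)V^*\mathring G'V\mu_1 .
\]
Thus $\mu_1=\cos z\,(1-X\sin^2z)^{-1}f_2J^*\zeta$. Finally, $J'^*\Omega'$ lies in the range of $f_2$, so the second equation gives $\ip{\zeta_2}{\Omega'\otimes\xi'}=\tan z\,\ip{V\mu_1}{J'^*\Omega'\otimes\xi'}$. This is \eqref{series}.
\end{proof}

\subsection{Isolating the first term}
Now let $I=\{1,\dots,d\}^2$ with $d\ge2$. Call a system \emph{balanced} if the partial trace of $\mathring G$ over the first index vanishes. Let $V=[V_{ik}]$ be a Haar distributed unitary in $M_d\otimes M_m$, acting on the first index and on $\C^m$.

\begin{lem}\label{extract}
Suppose both systems are balanced, and let $a_{ij},a'_{ij}\in L$ be the components of $J^*\Omega$ and $J'^*\Omega'$. For $x_{ik}\in\tM$ and $|z|\le1/(4\kappa)$,
\[
\lim_{m\to\infty}\E\sum_{i,k}\tr\big(V_{ik}^*[T_z^{-1}x_{ik}T_z]\big)
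=\frac{\sin z}{d}\sum_{i,j,k}\ip{x_{ik}a_{kj}}{a'_{ij}}.
\]
\end{lem}

\begin{proof}
The series \eqref{series} converges uniformly in $m$ and $V$. Its term $n=0$ gives the right side, because $\E\tr(V_{ik}^*V_{i'k'})=\delta_{ii'}\delta_{kk'}/d$.

For $n\ge1$, the contribution is a linear combination, with coefficients independent of $m$, of the quantities
\[
\E\tr\big(\tilde Y_1Y_2\cdots\tilde Y_{2n-1}Y_{2n}\cdot\tilde YY'\big).
\]
Here all $Y$'s lie in $M_d$, the matrices $Y_1,\dots,Y_{2n}$ have trace zero, and $\tilde Y=VYV^*$. By Voiculescu's theorem \cite{Vo}, $M_d$ and $VM_dV^*$ are asymptotically free. Split $Y$ and $Y'$ into scalar and centred parts. Each resulting product is, up to a cyclic permutation, a non-empty alternating product of centred elements. So the limit is zero.
\end{proof}

\subsection{Constructing systems}
Fix a von Neumann subalgebra $M\subset\tM$.

\begin{defn}\label{adm}
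An element $b\in\tM$ is \emph{admissible of type $a$} if the following hold.
\begin{enumerate}
\item[(i)] For each $x\in M$ we have $xb^*\in f_aL$, and $bxb^*-E_B(bxb^*)$ lies in the closed span of the reduced words that begin and end in $P_a$.
\item[(ii)] The operator matrices $[R(E_B(by_ly_k^*b^*))]_{k,l}$ are uniformly bounded as $(y_k)$ ranges over the finite orthonormal families in $M$.
\end{enumerate}
\end{defn}

\begin{lem}\label{systems}
Let $b$ be admissible of type $a$. There is $c>0$, depending only on $b$, with the following property. For each unitary $U\in M_d(M)$ such that the elements $\sqrt d\,U_{ij}$ are orthonormal, there is a balanced system of type $a$ with $\|J\|\le d$ for which $J^*\Omega$ has components $c\sqrt d\,U_{ij}b^*$.
\end{lem}

\begin{proof}
Let $J_0:L\otimes\C^I\to L$ be the row with entries $c\sqrt d\,R(bU_{ij}^*)$, and put $G_0=J_0^*J_0$. Let $\mathsf E$ be the conditional expectation that applies $E_B$ to the entries. Let $\mathsf E'$ be the conditional expectation given by the normalized trace in the first index. The two commute.

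Since $U^*U=1$, we have $\mathsf E'G_0=c^2R(bb^*)\otimes1$. Together with (ii), this lets us choose $c=c(b)$ so that $\mathsf EG_0\le1/2$, $\mathsf E'G_0\le1/2$ and $c^2\|b\|^2\le1/2$. Then $\|G_0\|=\|J_0J_0^*\|\le d^2/2$. Put
\[
G=1+(\iota-\mathsf E')(\iota-\mathsf E)G_0=G_0+(1-\mathsf EG_0-\mathsf E'G_0)+\mathsf E\mathsf E'G_0 .
\]
Then $G_0\le G\le d^2$. Take $\mc H=L\oplus(L\otimes\C^I)$, $\Omega=(1,0)$, and let $J$ be the column with entries $J_0$ and $(G-G_0)^{1/2}$. We have $J^*J=G$, and the remaining conditions follow from (i) and \eqref{cone}.
\end{proof}

\section{A free product decomposition for $\F O_F$}\label{s:orth}

In this section $\G=\F O_F$. Replacing $F$ by $QFQ^t$ with $Q$ unitary does not change $\G$. So we may assume that $F=1$, or that $F$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $I_1=\{1\}$ in the first case and $I_1=\{1,2\}$ in the second, and let $I_2$ be the complement in $\{1,\dots,N\}$. Put $N_a=|I_a|$, so that $N_1\le N_2$.

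\subsection{The decomposition}
Let $u_a$ be the block of rows of $u$ indexed by $I_a$, and let $\A_a$ be the algebra generated by its entries. It is a $*$-algebra, because $\bar u=F^{-1}uF$. The entries of the projection
\[
\mathsf p=u_1^*u_1=1-u_2^*u_2
\]
generate a $*$-algebra $\mc B\subset\A_1\cap\A_2$. Let $M_1,M_2,B\subset M$ be the weak closures of $\A_1,\A_2,\mc B$.

For a corepresentation $U$ write $U_{\xi,\eta}=\sum\bar\xi_iU_{ij}\eta_j$. A subspace $\mc X\subset\A$ with $\Delta\mc X\subset\mc X\odot\A$ is called a right coideal. It is spanned by the elements $u^\ell_{\xi,\eta}$ with $\eta$ arbitrary and $\xi$ in a subspace that depends on $\ell$. We call this subspace the \emph{left space} of $\mc X$ in length $\ell$. The algebras $\A_a$ and $\mc B$ are right coideals. By Schur orthogonality, $E_B$ maps $\A^{(\ell)}$ into $\mc B\cap\A^{(\ell)}$, and $\A_a\cap\ker E_B$ is again a right coideal.

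\begin{prop}\label{amalgam}
Any two unital homomorphisms $\pi_a$ from $\A_a$ to a common algebra that agree on $\mc B$ extend to a homomorphism on $\A$. Moreover, $M=M_1*_BM_2$.
\end{prop}

\begin{proof}
As an algebra, $\A$ is presented by the relations $uu^*=u^*u=1$, where $u^*$ stands for $(F^{-1}uF)^t$. The relations $u_au_a^*=1$ and $u_1^*u_1+u_2^*u_2=1$ are clearly preserved. Also
\[
\pi_1(u_1)\pi_2(u_2^*)=\pi_1(u_1)\pi_1(\mathsf p)\pi_2(1-\mathsf p)\pi_2(u_2^*)=0,
\]
and likewise $\pi_2(u_2)\pi_1(u_1^*)=0$. This proves the first assertion.

In particular, $\A$ maps into the abstract amalgamated free product $M_1*_BM_2$. Let $\psi$ be the pull-back of its trace. The algebra $\A$ is spanned by $\mc B$ and the reduced words in $\A_1,\A_2$. For $x\in\mc B$ we have $(\psi\otimes\iota)\Delta x=\tau(x)1=\psi(x)1$. For a reduced word $x$, the first leg of $\Delta x$ consists of reduced words, so $(\psi\otimes\iota)\Delta x=0=\psi(x)1$. Thus $\psi$ is invariant, and $\psi=\tau$.
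\end{proof}

\subsection{A mixing estimate}
For $c\in M$ and $y\in B$ put $\Theta_c(y)=E_B(cyc^*)$.

\begin{lem}\label{mixing}
There are $C>0$ and $\vartheta<1$ such that $\|\Theta_c(y)\|_2\le C\vartheta^\ell\|y\|_2$ for every entry $c$ of $u_2$ and every $y\in\mc B\cap\A^{(\ell)}$.
\end{lem}

\begin{proof}
Let $\mc U$ be the span of the entries of $u_2$. We have $\ip{\Theta_c(y)}{y'}=\ip{cy}{y'c}$ for $y'\in\mc B$, and $cy\in\A^{(\ell-1)}+\A^{(\ell+1)}$. So it suffices to show that the cosine of the angle between the left spaces of $\mc U\mc B$ and $\mc B\mc U$ decays exponentially in the length.

Put $t=\sum_ie_i\otimes Fe_i=t_1+t_2$, where $t_a$ is the sum over $I_a$. Put $s_k=t_1^{\otimes k}$ and $\sigma=F^2=\pm1$. We omit tensor signs between vectors. Let $\operatorname{cap}_j$ denote $t^*$ applied to legs $j$ and $j+1$. Then $t^*t_1=N_1$, and $(1\otimes t^*)(t_1e_i)=\sigma e_i$ for $i\in I_1$. Also $t^*$ vanishes on $\C^{I_2}\otimes\C^{I_1}$ and on $\C^{I_1}\otimes\C^{I_2}$.

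The algebra $\mc B$ is spanned by the elements $(u^{\otimes2k})_{s_k,\eta}$. The intertwiners from $u^{\otimes n}$ to $u^\ell$ are spanned by products of caps followed by the Jones--Wenzl projection $\Pi_\ell$ \cite{Ba0}. Hence the two left spaces vanish in even length, and in length $2k+1$ they are
\[
\{\Pi_{2k+1}(\xi s_k):\xi\in\C^{I_2}\}\qquad\text{and}\qquad\{\Pi_{2k+1}(s_k\xi):\xi\in\C^{I_2}\}.
\]

Iterating Wenzl's recursion gives the standard expansion \cite{FK}
\[
\Pi_n\zeta=(\Pi_{n-1}\otimes1)\Big(\zeta+\sum_{r=1}^{n-1}(-1)^r\sigma^{r-1}\frac{d_{n-1-r}}{d_{n-1}}\operatorname{cap}_{n-r}(\zeta)\,t\Big).
\]
For $\xi\in\C^{I_2}$ and $i\in I_1$ it yields
\begin{align}
\Pi_{2k}s_k&=(\Pi_{2k-1}\otimes1)\,s_{k-1}(t_1-\nu_{2k}t),\label{j1}\\
\Pi_{2k+1}(\xi s_k)&=(\Pi_{2k}\otimes1)\,\xi s_{k-1}(t_1-\nu_{2k+1}t),\label{j2}\\
\Pi_{2k}(\xi s_{k-1}e_i)&=(\Pi_{2k-1}\otimes1)(\xi s_{k-1}e_i-\sigma\nu'_k\,\xi s_{k-2}e_it),\label{j3}
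\end{align}
with real scalars $\nu_n$ and $\nu'_k$, where the last term is absent for $k=1$. Define $q<1$ by $q+q^{-1}=N$. The ratio $d_{n-1-r}/d_{n-1}$ is at most $q^r$ and tends to $q^r$. Therefore
\begin{align*}
\nu_n&\to\nu=N_1q-q^2+N_1q^3-\cdots=\frac{q(N_1-q)}{1-q^2},\\
\nu'_k&\to\nu'=q-N_1q^2+q^3-\cdots=\frac{q(1-N_1q)}{1-q^2}.
\end{align*}

By \eqref{j2},
\[
\|\Pi_{2k+1}(\xi s_k)\|^2=(1-\nu_{2k+1})\sum_{i\in I_1}\|\Pi_{2k}(\xi s_{k-1}e_i)\|^2 .
\]
Now use \eqref{j3} and $\sum_{i\in I_1}e_i\otimes(1\otimes e_i^*)t=\sigma t_1$. We get $\|\Pi_{2k+1}(\xi s_k)\|^2=h_k\|\xi\|^2$, where
\[
h_k=(1-\nu_{2k+1})(N_1-\nu'_k)h_{k-1}.
\]
Reversing the legs gives $\|\Pi_{2k+1}(s_k\xi)\|^2=h_k\|\xi\|^2$ as well.

The map $\xi'\mapsto\tilde\xi'=(1\otimes\xi'^*)t$ is an antiunitary of $\C^{I_2}$. By \eqref{j2} and then \eqref{j1},
\begin{align*}
\ip{\Pi_{2k+1}(\xi s_k)}{s_k\xi'}&=-\nu_{2k+1}\ip{\xi s_{k-1}\tilde\xi'}{\Pi_{2k}s_k}\\
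&=\nu_{2k+1}\nu_{2k}\ip{\Pi_{2k-1}(\xi s_{k-1})}{s_{k-1}\tilde{\tilde\xi}'}.
\end{align*}
So the norm $g_k$ of this sesquilinear form on $\C^{I_2}$ satisfies $g_k=|\nu_{2k+1}\nu_{2k}|g_{k-1}$.

If some $h_k$ vanishes, the left spaces are eventually zero. Otherwise the cosine in question is $g_k/h_k$. Since $1-N_1q=q(N_2-q)$, the ratio of consecutive cosines tends to
\[
\frac{\nu^2}{(1-\nu)(N_1-\nu')}=q\,\frac{N_1-q}{N_2-q}\le q<1. \qedhere
\]
\end{proof}

\subsection{A deformation, and admissible words}\label{s:def}
Let $D=B\,\overline\otimes\,L(\Z/2)$, and let $w$ be the self-adjoint unitary generating the second factor. Put
\[
\tM=M*_BD=M_1*_BM_2*_BD=P_1*_BP_2,\qquad P_1=M_1*_BD,\quad P_2=M_2 .
\]
For $\epsilon\in(0,1)$, the unitary $v=\cos\epsilon+iw\sin\epsilon$ lies in $P_1$ and commutes with $B$. So there is a trace-preserving normal embedding $\beta=\beta_\epsilon:M\to\tM$ with
\[
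\beta(x)=vxv^*\quad(x\in M_1),\qquad\beta(x)=x\quad(x\in M_2).
\]
As $\epsilon\to0$ we have $\|\beta(x)-x\|\to0$ for $x\in\A$, and hence for all $x\in C(\hat\G)$.

Fix $k_0\ge1$ with $\vartheta^{k_0}N^2<1$. A \emph{letter} is $w$, an entry of $u_1$, or an entry of $u_2$, up to sign. Each letter lies in the kernel of $E_B$.

\begin{lem}\label{words}
Let $b=c_1\cdots c_rx_0$, where $x_0\in M$ and the $c_i$ are letters. Assume that consecutive letters come from different algebras among $M_1,M_2,D$, that $c_r=w$, and that at least $k_0$ of the letters lie in $M_2$. If $c_1\in P_a$, then $b$ is admissible of type $a$.
\end{lem}

\begin{proof}
Since $c_r=w$, for $x\in M$ the element $bx$ lies in the closed span of the reduced words beginning in $P_a$. Next expand $bxb^*$ from the middle. Split $x_0xx_0^*$, and then each resulting element $c_iyc_i^*$ with $y\in B$, into its expectation onto $B$ and the remainder. Each remainder, surrounded by the unused letters, gives reduced words that begin and end in $P_a$. This proves Definition \ref{adm}(i). It also shows that
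\[
E_B(bxb^*)=\Theta(E_B(x_0xx_0^*)),\qquad\Theta=\Theta_{c_1}\cdots\Theta_{c_r},\quad\Theta_w=\iota .
\]

Each $\Theta_{c_i}$ is an $L_2$-contraction and changes length by at most 2. By Lemma \ref{mixing} and (F1), a unit vector $y\in\mc B\cap\A^{(\ell)}$ satisfies $\|y\|\,\|\Theta(y)\|\le C_b(\ell+1)^2\vartheta^{k_0\ell}$. Let $\mc Y$ be an orthonormal basis of $\mc B$ consisting of such vectors. It has at most $N^{2\ell}$ elements of length $\ell$, so $\sum_{y\in\mc Y}\|y\|\|\Theta(y)\|<\infty$.

The matrix in Definition \ref{adm}(ii) equals
\[
\sum_{y\in\mc Y}R(\Theta(y))\otimes[\tau(y^*x_0y_ly_k^*x_0^*)]_{k,l}.
\]
For orthonormal $(y_k)$, each scalar matrix here has norm at most $\|x_0\|^2\|y\|$. This proves (ii).
\end{proof}

\subsection{$L_p$-representations}
Take two systems and a unitary $V$ as in Section \ref{s:bend}. By Proposition \ref{amalgam}, for each $z\in\C$ there is a homomorphism $\pi_z:\A\to\mc B(\mc K)$ with
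\[
\pi_z(x)=\beta(x)\quad(x\in\A_1),\qquad\pi_z(x)=W_z^{-1}xW_z\quad(x\in\A_2).
\]
It is a $*$-representation for real $z$. By Proposition \ref{bend},
\begin{equation}\label{similar}
\pi_z(x)=T_z^{-1}\beta(x)T_z\qquad(x\in\A,\ |z|\le1/(4\kappa)).
\end{equation}

\begin{prop}\label{Lp}
Let $2<p_1<p<\infty$. There are $c_1,\kappa_1>0$, depending only on $p$ and $p_1$, such that if $\kappa\ge\kappa_1$ and $z=c_1\kappa^{-2/p_1}$, then $\pi_z$ is an $L_p$-representation.
\end{prop}

\begin{proof}
Let $\varphi_z$ be the coefficient of $\pi_z$ at two fixed unit vectors. It is entire in $z$. The matrix $\pi_z(u)$ differs from the unitary $\beta(u)$ by at most $\exp(2|z|)-1$ in norm. Since $u^\ell$ is a compression of $u^{\otimes\ell}$,
\[
\|\varphi_z^{(\ell)}\|_\infty\le\exp(2|z|\ell).
\]
For $|z|=1/(4\kappa)$, \eqref{similar} shows that $\varphi_z$ is a normal functional on $M$ of norm at most 3. By (F1), $\|\varphi_z^{(\ell)}\|_2\le3C(\ell+1)$.

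Choose $r_1>0$ with $\exp(2r_1)<2^{1/p_1-1/p}$, and suppose $1/(4\kappa)<r_1$. Interpolate on the annulus $1/(4\kappa)\le|z|\le r_1$. At $z=r_1^{1-2/p_1}(4\kappa)^{-2/p_1}$ we obtain
\[
\|\varphi_z^{(\ell)}\|_{p_1}\le C'(\ell+1)\exp(2r_1\ell).
\]
Finally, $\|\varphi_z^{(\ell)}\|_p\le d_\ell^{1/p-1/p_1}\|\varphi_z^{(\ell)}\|_{p_1}$ and $d_\ell\ge2^\ell$. So these norms are summable in $\ell$.
\end{proof}

\section{Applications: non-isomorphism of the $L_p$-C$^*$-algebras}\label{s:app}

\subsection{An upper bound}
In this subsection $\G$ is any of our quantum groups or groups, and $2\le s<\infty$. For $\mathsf t=\sum x_k\otimes C_k\in\A\otimes M_m$, let $\|\mathsf t\|_{(s)}$ be its norm in $C^*_s(\G)\otimes M_m$. Define an operator on maps $\varphi:\A\to M_m$ by
\[
(\mc L_{\mathsf t}\varphi)(x)=\sum_kC_k^t\,\varphi(x_kx).
\]

\begin{lem}\label{interp}
If $\mc L_{\mathsf t}$ and $\mc L_{\mathsf t^*}$ have norm at most $\Lambda$ for $\|\cdot\|_\infty$, then $\|\mathsf t\|_{(s)}\le\Lambda^{1-2/s}\|\mathsf t\|_{(2)}^{2/s}$.
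\end{lem}

\begin{proof}
For $\|\cdot\|_2$, the operator $\mc L_{\mathsf t}$ is an amplification of the transpose of $\mathsf t$ acting on $L_2(M)\otimes\C^m$. So its norm is $\|\mathsf t\|_{(2)}$. By interpolation, $\mc L_{\mathsf t}$ and $\mc L_{\mathsf t^*}$ have norm at most $\Lambda'=\Lambda^{1-2/s}\|\mathsf t\|_{(2)}^{2/s}$ for $\|\cdot\|_s$.

Let $\pi$ be an $L_s$-representation, and let $\xi=\sum\xi_i\otimes e_i$ be a unit vector with all $\xi_i$ in its dense subspace. Put $\varphi(x)_{ij}=\ip{\pi(x)\xi_j}{\xi_i}$. Since $\mc L_{\mathsf t}\mc L_{\mathsf t'}=\mc L_{\mathsf t'\mathsf t}$,
\[
\|(\pi\otimes\iota)(\mathsf t)\xi\|^{2n}\le\ip{(\pi\otimes\iota)(\mathsf t^*\mathsf t)^n\xi}{\xi}
=\Tr\big((\mc L_{\mathsf t}\mc L_{\mathsf t^*})^n\varphi\big)(1)\le m\Lambda'^{\,2n}\|\varphi\|_s .
\]
Take $2n$-th roots and let $n\to\infty$.
\end{proof}

\begin{prop}\label{upper}
Let $U$ be a unitary corepresentation of dimension $d$, let $\alpha$ be an entry of a unitary corepresentation $U'$, and let $Y\in M_d$ be unitary. Put $x=U\alpha YU^*\in M_d(\A)$. If $V$ is a Haar unitary in $M_d\otimes M_m$, then
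\[
\limsup_{m\to\infty}\E\Big\|\sum_{i,k}x_{ik}\otimes V_{ik}\Big\|_{(s)}\le3d^{1-2/s}.
\]
\end{prop}

\begin{proof}
Let $\mathsf t$ be the tensor in question. The matrix $(\iota\otimes\mc L_{\mathsf t}\varphi)(u^\gamma)$ is a product of three factors. The middle one is $\varphi$ applied to the unitary corepresentation $U\otimes U'\otimes\bar U\otimes u^\gamma$, and has norm at most $\|\varphi\|_\infty$. The outer ones are a row with entries $V_{ik}^t$ and a column with entries $Y_{jl}$, each of norm $\sqrt d$. The tensor $\mathsf t^*$ has the same form. So Lemma \ref{interp} applies with $\Lambda=d$.

By Jensen's inequality it remains to treat $s=2$. Let $Z$ be a complex Gaussian matrix of size $dm$ with variance $1/(dm)$. Its polar part $V$ is Haar distributed, and $\E(Z\mid V)=\gamma_mV$ with $\gamma_m\to8/(3\pi)$. Both $\sum x_{ik}^*x_{ik}$ and $\sum x_{ik}x_{ik}^*$ have norm at most $d$. So (F2) and (F5) give $\limsup_m\E\|\mathsf t\|_{(2)}\le2\cdot3\pi/8<3$.
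\end{proof}

\subsection{Spectral gap}\label{s:gap}
Let $\G=\F O_F$ and $\G'=\F O_{F'}$, and mark the objects attached to $\G'$ with a prime. Suppose, for a contradiction, that $\theta:C^*_s(\G')\to C^*_p(\G)$ is a surjective $*$-homomorphism with $s<p$. Composing with a canonical quotient map, we may assume $p<\infty$. Fix $p_1\in(s,p)$ and $\delta>0$ with $2\delta<1/s-1/p_1$.

By (F4), $\theta$ preserves the Haar traces. It therefore induces an isomorphism of the reduced algebras, and we use it to regard $\A'$ as a dense subalgebra of $C(\hat\G)$. With $\tM$ and $\beta$ as in Section \ref{s:def}, define for each unitary corepresentation $U$ of $\A'$
\[
\mathsf T_U\xi=\sum_{i,j}U_{ij}^*\,\xi\,\beta(U_{ij})\qquad(\xi\in L).
\]
This operator depends only on the class of $U$ and is additive in $U$. Moreover $\mathsf T_{U\otimes U'}=\mathsf T_{U'}\mathsf T_U$ and $\mathsf T_U^*=\mathsf T_{\bar U}$. Hence $\mathsf T=\mathsf T_{u'}$ is self-adjoint, and $\mathsf T_{u'^n}=S_n(\mathsf T)$. Put $\eta_n=S_n(\mathsf T)1/d'_n$.

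\begin{lem}\label{gap}
For small $\epsilon>0$ there are $\eta\in L$ and numbers $\lambda_n>0$ such that
\[
\eta_n/\lambda_n\to\eta,\qquad\|\eta\|_2\le1,\qquad\|\eta-1\|_2\le1/4,
\]
and $\lambda_n\ge(d'_n)^{-\delta}$ for large $n$.
\end{lem}

\begin{proof}
Let $\mathsf T^0$ be the operator $\mathsf T$ for $\epsilon=0$. Then $\mathsf T^01=N'1$. By (F3) for $\G'$, the norm of $\mathsf T^0$ on $L_2(M)\ominus\C1$ is less than $N'$. We claim that the same holds on $L\ominus L_2(M)$. This bimodule has the form $L_2(M)\otimes_B\mc N$, where $\mc N$ is spanned by the reduced words beginning with $w$.

If the claim fails, there are unit vectors $\xi_n$ in this space with $\ip{\mathsf T^0\xi_n}{\xi_n}\to\pm N'$, for one choice of sign. Then $\|u'_{ij}\xi_n\mp\xi_nu'_{ij}\|\to0$. Let $\psi$ be a limit of the corresponding vector states on the commutant of the right $M$-action. It satisfies $\psi(xX)=\psi(Xx)$ for $x=u'_{ij}$, and hence for all $x\in C(\hat\G)$.

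Let $\Gamma=(\Z/2)^{*N}$ if $F=1$, and $\Gamma=\F_{N/2}$ otherwise. There is a Hopf $*$-algebra quotient $\A\to\C[\Gamma]$ with $u_{ij}\mapsto\delta_{ij}g_i$, where the $g_i$ generate $\Gamma$. It grades $\A$ orthogonally by $\deg u_{ij}=g_i$, and $\mc B$ has trivial degree. For $S\subset\Gamma$, the projection onto the degrees in $S$ thus defines a projection $q_S$ on $L_2(M)\otimes_B\mc N$ that commutes with the right action. Now
\[
\psi(q_{g_iS})=\sum_j\psi(u_{ij}q_Su_{ij}^*)=\sum_j\psi(q_Su_{ij}^*u_{ij})=\psi(q_S).
\]
So $\Gamma$ has an invariant mean, which is absurd. This proves the claim.

As $\epsilon\to0$, we have $\mathsf T\to\mathsf T^0$ in norm. Hence for small $\epsilon$ the operator $\mathsf T$ has a simple eigenvalue $\mu$ close to $N'$, and the rest of its spectrum lies in $[-\mu_1,\mu_1]$ with $2<\mu_1<\mu$. The projection $\eta$ of $1$ onto the $\mu$-eigenspace is close to $1$. On $[-\mu_1,\mu_1]$ we have $|S_n|\le S_n(\mu_1)=o(S_n(\mu))$. So we may take $\lambda_n=S_n(\mu)/S_n(N')$.
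\end{proof}

We fix such an $\epsilon$ from now on.

\begin{lem}\label{marker}
There are admissible elements $b$ of type $1$ and $b'$ of type $2$, and an entry $\alpha$ of an irreducible corepresentation of $\A'$, such that $\tau(b^*b'\eta\,\beta(\alpha)\eta^*)\ne0$.
\end{lem}

\begin{proof}
Choose $r$ with $\gamma:=\cos^{2r}\epsilon<1/6$. For multi-indices $\mathbf j$ of length $4r+4k_0$, put
\[
\alpha_{\mathbf j}=u_{1j_1}u_{Nj_2}u_{1j_3}u_{Nj_4}\cdots=\alpha^L\alpha^C\alpha^R,
\]
where the three blocks have $2r$, $4k_0$ and $2r$ letters. Since $u$ and $\bar u$ are unitary, $\sum\alpha_{\mathbf j}^*\alpha_{\mathbf j}=\sum\alpha_{\mathbf j}\alpha_{\mathbf j}^*=1$, and the same holds for each block. For any family $(m_{\mathbf j})$ in $\tM$ and any $\xi,\xi'\in L$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|\sum_{\mathbf j}\tau\big(m_{\mathbf j}^*\xi\beta(\alpha_{\mathbf j})\xi'^*\big)\Big|
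\le\Big\|\sum_{\mathbf j} m_{\mathbf j}^*m_{\mathbf j}\Big\|^{1/2}\|\xi\|_2\|\xi'\|_2 .
\end{equation}
For $m_{\mathbf j}=\beta(\alpha_{\mathbf j})$, the sum equals $1$ at $\xi=\xi'=1$. So it is within $1/2$ of $1$ at $\xi=\xi'=\eta$. By \eqref{CS}, it changes by at most $2\gamma+\gamma^2<1/2$ if we take instead
\[
m_{\mathbf j}=\big(\beta(\alpha^L)-\gamma\alpha^L\big)\beta(\alpha^C)\big(\beta(\alpha^R)-\gamma\alpha^R\big).
\]
It is therefore still non-zero.

Now $\beta(\alpha_{\mathbf j})$ arises from $\alpha_{\mathbf j}$ by placing $v$ or $v^*$ in front of each letter. So $m_{\mathbf j}$ is a linear combination of words obtained from $\alpha_{\mathbf j}$ by inserting $w$ in front of some letters, at least once in $\alpha^L$ and at least once in $\alpha^R$. For some $\mathbf j$ and one such word $y$ we have $\tau(y^*\eta\beta(\alpha_{\mathbf j})\eta^*)\ne0$.

Cut $y$ immediately after the $2k_0$-th letter of $\alpha^C$, and write $y=b'^*b$. By Lemma \ref{words}, $b$ and $b'$ are admissible of types 1 and 2. Finally, the functional $\alpha\mapsto\tau(y^*\eta\beta(\alpha)\eta^*)$ is norm continuous and non-zero on $C(\hat\G)$, and $\A'$ is dense there.
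\end{proof}

\subsection{Proof of Theorem \ref{main} for $\F O_F$}\label{s:proof}
The elements $b,b',\alpha$ are now fixed. Below, $c$ denotes positive constants independent of $n$. Let $n$ be large, and put $U=u'^n$ and $d=d'_n$. For a unitary $Y\in M_d$ consider
\[
x=U\alpha YU^*\in M_d(\A'),\qquad y=Ub'^*b\,YU^*\in M_d(\tM).
\]
With $Z=U^*\beta(U)$ we have $(\tr\otimes\iota)Z=\eta_n$, and
\[
\sum_{i,k}\ip{\beta(x_{ik})}{y_{ik}}=(\Tr\otimes\tau)\big(Y^*b^*b'Z\beta(\alpha)YZ^*\big).
\]
The average of this over Haar distributed $Y$ is $d\,\tau(b^*b'\eta_n\beta(\alpha)\eta_n^*)$. By Lemmas \ref{gap} and \ref{marker}, we can therefore fix $Y$ so that
\begin{equation}\label{corr}
\Big|\sum_{i,k}\ip{\beta(x_{ik})}{y_{ik}}\Big|\ge c\,d^{1-2\delta}.
\end{equation}

Apply Lemma \ref{systems} to the pairs $(b,UY^*)$ and $(b',U)$. This gives balanced systems of types 1 and 2 with $\kappa=d$. Form $\pi_z$ with a Haar unitary $V\in M_d\otimes M_m$. By \eqref{similar} and Lemma \ref{extract}, for all $g_{ik}\in\A$ and small $z$,
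\begin{equation}\label{limit}
\lim_{m\to\infty}\E\sum_{i,k}\tr\big(V_{ik}^*[\pi_z(g_{ik})]\big)=c\sin z\sum_{i,k}\ip{\beta(g_{ik})}{y_{ik}}.
\end{equation}
The expectations on the left are entire functions of $z$, and they are locally bounded uniformly in $m$. By Vitali's theorem, \eqref{limit} holds for every $z\in\C$.

Take $z=c_1d^{-2/p_1}$. By Proposition \ref{Lp}, for every $m$ and $V$ the map $[\pi_z(\cdot)]$ extends to a complete contraction $C^*_p(\G)\to M_m$. By continuity, \eqref{limit} holds for all $g_{ik}\in C^*_p(\G)$. In particular it holds for $g_{ik}=\theta(x_{ik})$.

Let $\bar V$ be the entrywise conjugate of $V$, which is again Haar distributed. Evaluating at the maximally entangled vector of $\C^m\otimes\C^m$ gives
\[
\Big|\sum_{i,k}\tr\big(V_{ik}^*[\pi_z(\theta(x_{ik}))]\big)\Big|\le\Big\|\sum_{i,k}x_{ik}\otimes\bar V_{ik}\Big\|_{C^*_s(\G')\otimes M_m}.
\]
Combining \eqref{corr}, \eqref{limit} and Proposition \ref{upper}, we find
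\[
c\,d^{1-2/p_1-2\delta}\le3d^{1-2/s}.
\]
By the choice of $\delta$, this fails for large $n$. \qed

\subsection{Unitary free quantum groups}
Let $\G=\F U_N$. Let $o$ be the fundamental matrix of $O_N^+$, and let $\zeta$ be a Haar unitary free from it. By \cite{Ba}, the map $u\mapsto\zeta o$ embeds $M$ in $L(\Z)*L_\infty(O_N^+)$ and preserves the trace. Then $\bar u\otimes u=o\otimes o$, so each $o^{2n}$ is an irreducible corepresentation of $\A$. The irreducibles of length $\ell$ have dimension at least $2^\ell$, and they are contained in $\ell$-fold tensor products of $u$ and $\bar u$.

Consider the operator $\xi\mapsto\sum U_{ij}^*\xi U_{ij}$ on a coarse bimodule. By means of the antipode, it is equivalent to multiplication by $\Delta(\sum_iU_{ii}^*)$. For $U=o\otimes o$ its norm is therefore 4, since the character of $o$ is a standard semicircular element \cite{Ba0}. The $L_2$-space of the free product is the sum of $L_2(O_N^+)$ and of coarse bimodules. Together with (F3), this shows that
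\begin{equation}\label{Ugap}
\Phi(x)=N^{-2}\sum_{i,j}U_{ij}^*xU_{ij},\quad U=\bar u\otimes u,\quad\text{has norm less than $1$ on }L_2(M)\ominus\C1 .
\end{equation}
Given \eqref{Ugap}, the argument of \cite{BR} for the orthogonal case yields uniqueness of the trace.

\begin{prop}\label{trace}
For $N\ge3$ and $2\le p<\infty$, the Haar state is the only tracial state on $C^*_p(\F U_N)$.
\end{prop}

\begin{proof}
The map $\varphi\mapsto\varphi\circ\Phi\circ(\iota-\tau)$ is a contraction for $\|\cdot\|_\infty$, by the row--column factorization used in Proposition \ref{upper}. By \eqref{Ugap} and interpolation, its norm for $\|\cdot\|_p$ is some $\gamma<1$.

Let $\psi$ be a tracial state. Then $\psi\Phi=\psi$, and $\|\psi^{(\ell)}\|_p\le C(\ell+1)$ by \cite[Theorem 5.22]{BR}. Let $x\in\A^{(n)}$ with $n\ge1$, and let $\psi_k$ be the part of $\psi$ in lengths at most $n+4k$. Then
\[
|\psi(x)|=|\psi_k(\Phi^kx)|\le C_x\gamma^k\|\psi_k\|_p\le C'_x\gamma^k(n+4k+1)^2\longrightarrow0. \qedhere
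\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\F U_N$]
We follow Sections \ref{s:gap} and \ref{s:proof}, with Proposition \ref{trace} in place of (F4), and with the following changes.

\emph{The deformation.} Take $B=\C$, $P_1=L(\Z/2)$ and $P_2=M$. Define $\beta(u_{ij})=vu_{ij}$, which respects the defining relations of $\A$. Extend $\Delta$ to $\C[\Z/2]*\A$ by $w\mapsto w\otimes1$. This extension commutes with $\beta$, and it sends reduced words to tensors whose first legs are reduced words. So $\tau\beta$ is invariant, and $\beta$ preserves the trace.

Define $\pi_z$ by composing $\beta$ with the homomorphism of $\C[\Z/2]*\A$ that fixes $w$ and sends $x\in\A$ to $W_z^{-1}xW_z$. Then \eqref{similar} holds. Both $\pi_z(u)$ and $\pi_z(\bar u)$ have norm at most $\exp(2|z|)$. So Proposition \ref{Lp} holds with the same proof.

\emph{Admissible words.} Every element $c_1\cdots c_rx_0$, with $c_1\cdots c_r$ a reduced word ending in $w$ and $x_0\in M$, is admissible. Condition (i) is checked as in Lemma \ref{words}. Condition (ii) holds because $\tau(bxb^*)$ is a constant multiple of $\tau(x_0xx_0^*)$.

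\emph{Lemma \ref{gap}.} Use $o'^{2n}$ in place of $u'^n$. The operator $\mathsf T=\mathsf T_{\bar u'\otimes u'}=\mathsf T_{u'}\mathsf T_{u'}^*$ is positive, and $\mathsf T_{o'^{2n}}=S_{2n}(\mathsf T^{1/2})$. At $\epsilon=0$ its norm on $L\ominus\C1$ is less than $N'^2$. This follows from \eqref{Ugap} for $\G'$, since $L\ominus L_2(M)$ is a sum of coarse bimodules. The perturbation argument then applies to $\mathsf T^{1/2}$.

\emph{Lemma \ref{marker}.} Use $\alpha_{\mathbf j}=u_{1j_1}\cdots u_{1j_{4r}}=\alpha^L\alpha^R$, with no middle block. Non-empty products of entries of $u$ have trace zero. Cut the resulting word $y$ just before its last $w$. Then $b$ and $b'$ are admissible of types 1 and 2.

Section \ref{s:proof} now applies with $U=o'^{2n}$.
\end{proof}

\subsection{Free groups}
Let $\G=\F_r$, with generators $g_1,\dots,g_r$. Take $B=\C$, $M_1=L(\langle g_1\rangle)$ and $M_2=L(\langle g_2,\dots,g_r\rangle)$. Define $\tM$, $\beta$ and $\pi_z$ exactly as in Section \ref{s:orth}. The last step of Proposition \ref{Lp} used the growth of the dimensions $d_\ell$, and we replace it by a uniform bound.

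\begin{lem}\label{ub}
If $|z|\le1/4$, then $\|\pi_z(g)\|\le7$ for all $g\in\F_r$. Consequently, for $2<p_1<\infty$ and $z=\frac14\kappa^{-2/p_1}$, the representation $\pi_z$ extends to $C^*_{p_1}(\F_r)$.
\end{lem}

\begin{proof}
We suppress the factor $\C^I\otimes\C^m$. The map $K$ is isometric on $(1-f_1)L\oplus(1-f_2)L$. Put
\[
\mc W_2=K(eL\oplus0),\qquad\mc W_1=K(0\oplus eL),\qquad K(f_2L\oplus f_1L)=\mc C_1\oplus\mc C_2,
\]
where $\mc C_a$ comes from the words beginning in $P_a$. Let $D_a$ be the operator equal to $4$ on $\mc C_a$, to $1/4$ on $\mc C_{\bar a}\oplus\mc W_a$, and to $1$ on the orthogonal complement.

A unitary $c\in P_a$ of trace zero preserves $\mc C_1\oplus\mc C_2\oplus\mc W_a$, and it maps $\mc C_{\bar a}\oplus\mc W_a$ into $\mc C_a$. Hence $c^*D_a^{-1}c\le D_a$.

Next, $D_{\bar a}^{1/2}W_{\pm z}D_a^{1/2}$ is the identity on the complement of $\mc W_1\oplus\mc W_2$. On that space its norm is at most $\frac12|\cos z|+|\sin z|<1$. Hence $W_{\pm z}^*D_{\bar a}W_{\pm z}\le D_a^{-1}$.

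For $g\ne1$, the operator $\pi_z(g)$ is an alternating product of trace-zero unitaries from $P_1$ and $P_2$. They are separated by factors $W_{\pm z}$, with at most one more such factor at each end. Chaining the two inequalities gives $\|\pi_z(g)\|\le4\exp(1/2)<7$.

Now interpolate on $1/(4\kappa)\le|z|\le1/4$ as in Proposition \ref{Lp}. At the stated value of $z$, every coefficient satisfies $\|\varphi_z^{(\ell)}\|_{p_1}\le C(\ell+1)$. By \cite[Theorem 3.4]{Ok}, a positive definite function with this property extends to $C^*_{p_1}(\F_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for free groups]
Let $\G'=\F_{r'}$, and let $\theta$, $p_1$, $\delta$ be as in Section \ref{s:gap}. Let $I$ be the sphere of radius $n$ in $\F_{r'}$, and put $\omega=2r'-1$. Define
\[
\mathsf T\xi=\sum_{|g|=1}g^{-1}\xi\beta(g),\qquad\eta_n=\frac1{|I|}\sum_{g\in I}g^{-1}\beta(g),
\]
where $g$ ranges over $\F_{r'}$. Then $|I|\eta_n=\omega^{n/2}(S_n-\omega^{-1}S_{n-2})(\mathsf T/\sqrt\omega)1$.

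The conjugation representation of $\F_{r'}$ on $L\ominus\C1$ is weakly contained in the regular representation. Indeed, centralizers of non-trivial elements are cyclic, and $L\ominus L_2(M)$ is a sum of coarse bimodules. So at $\epsilon=0$ the norm of $\mathsf T$ there is at most $2\sqrt\omega<2r'$. Lemma \ref{gap} follows as before, with $|I|$ in place of $d'_n$.

Lemma \ref{marker} holds with a single word $g_1g_2g_1g_2\cdots$ in place of the family $(\alpha_{\mathbf j})$, and with $k_0=1$. It gives admissible \emph{unitaries} $b,b'$ and an element $\alpha\in\F_{r'}$.

For a permutation $\phi$ of $I$, put $x_g=g\alpha\phi(g)^{-1}$ and $y_g=gb'^*b\,\phi(g)^{-1}$. The average of $\sum_g\ip{\beta(x_g)}{y_g}$ over $\phi$ is $|I|\,\tau(b^*b'\eta_n\beta(\alpha)\eta_n^*)$. Fix $\phi$ so that this sum has modulus at least $c|I|^{1-2\delta}$.

Let $J$ and $J'$ be the rows with entries $R(b\phi(g)^{-1})$ and $R(b'g^{-1})$. Take $\mc H=\mc H'=L$ and $\Omega=\Omega'=1$. These are systems of types 1 and 2 with $\kappa=|I|^{1/2}$, and $\mathring G$ and $\mathring G'$ have zero diagonal.

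Take $V=\operatorname{diag}(V_g)$, where the $V_g\in M_m$ are independent Haar unitaries. The term of index $j$ in \eqref{series} is a linear combination of words $V_{h_0}V_{h_1}^*V_{h_2}\cdots V_{h_{2j}}$ with consecutive indices distinct. For $j\ge1$ these are asymptotically orthogonal to every $V_g$. Use Vitali's theorem and continuity as in Section \ref{s:proof}, now with Lemma \ref{ub}. At $z=\frac14|I|^{-1/p_1}$ we get
\[
\lim_{m\to\infty}\E\sum_g\tr\big(V_g^*[\pi_z(\theta(x_g))]\big)=\sin z\sum_g\ip{\beta(x_g)}{y_g}.
\]

On the other hand, Lemma \ref{interp} applies to $\mathsf t=\sum_gx_g\otimes\bar V_g$ with $\Lambda=|I|$. The Gaussian comparison in Proposition \ref{upper} gives $\limsup_m\E\|\mathsf t\|_{(2)}\le3|I|^{1/2}$. Hence
\[
c\,|I|^{1-1/p_1-2\delta}\le3|I|^{1-1/s},
\]
which fails for large $n$.
\end{proof}

\begin{rem}
Surjectivity of $\theta$ is used in Lemmas \ref{gap} and \ref{marker}. We do not know whether Theorem \ref{main} holds for all unital $*$-homomorphisms. We have not treated $\F U_2$ or the non-unimodular free quantum groups.
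\end{rem}

\end{document}
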